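\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Clifford minimal cubics via critical points and a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tkachev showed that every symmetric Clifford system defines an irreducible minimal cubic, and that two such cubics are congruent exactly when the systems are geometrically equivalent. We give a short proof of both statements from the Clifford relations alone. Irreducibility is read off from the rank of the Hessian at one point. For the congruence criterion, we show that two Clifford presentations of one cubic have equal or orthogonal parameter spaces, and that in the second case an explicit reflection exchanges them. Neither the Hurwitz--Radon theorem nor the classification of Clifford systems is used.
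\end{abstract}

\maketitle

\section{Introduction}

The solution of Bernstein's problem by Simons \cite{Simons} and by Bombieri, De~Giorgi and Giusti \cite{BGG} turned on a quadratic minimal cone in $\R^8$. Hsiang \cite{Hsiang} determined all quadratic minimal cones and asked for the cubic ones. Among the classical cubic examples are Cartan's isoparametric cones in dimensions $5,8,14,26$ \cite{Cartan}, Hsiang's cones in dimensions $9$ and $15$, and the following two.

\begin{example}\label{ex:lawson}
The cubic $z_0(y_1^2-y_2^2)+2z_1y_1y_2$ defines the cone in $\R^4$ over one of Lawson's minimal surfaces \cite{Lawson}.
\end{example}

\begin{example}\label{ex:hurwitz}
The cubic $2\re(zy_1y_2)$ defines a minimal cone in $\mathbb{C}^3=\R^6$. It has quaternionic and octonionic analogues in $\R^{12}$ and $\R^{24}$.
\end{example}

Tkachev \cite{Tk} placed these two examples in an infinite family. He proved that a Clifford system $A_0,\dots,A_q$ on $\R^{2m}$, $q\ge1$, gives an irreducible minimal cubic $\Phi=\sum_i z_i\scal{A_iy}{y}$, and that the congruence classes of these cubics correspond bijectively to the geometric equivalence classes of the systems. See \cite{FT} for later developments and for the earlier work of Peng and Xiao on harmonic minimal cubics, and \cite{Cui} for the area-minimizing members of the family.

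The main difficulty is to recover the system from the cubic, because the splitting of the variables into $y$ and $z$ need not be unique: in Example~\ref{ex:hurwitz} any of the three complex variables can serve as $z$. In \cite{Tk} the number $q$ is first found from the trace of $(\Hess\Phi)^3$, and the congruence is then analysed block by block. In the arXiv text that analysis wrongly excludes one case (Remark~\ref{rem:gap}). According to \cite[\S6.5.3]{NTV}, which we quote from \cite[\S4]{FT}, the splitting is unique except in the three dimensions of Example~\ref{ex:hurwitz}. The shortest complete proof that we can assemble from the literature starts from the Killing form
\[
\tr(\Hess\Phi)^2=8m|z|^2+8(q+1)|y|^2
\]
(see \cite[Theorem~D]{Tk26}), which determines the splitting if $m\ne q+1$. For $m=q+1$ it appeals to the Hurwitz--Radon theorem and to the classification of Clifford systems \cite[3.5]{FKM}.

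In this paper we prove Tkachev's result with none of these tools, and without distinguishing any dimensions. Section~\ref{sec:cubics} treats minimality and irreducibility. The minimality computation is that of \cite{Tk}, reduced to one substitution by dropping the indices. A rank count replaces the normal form, specialization and discriminant used there for irreducibility. Section~\ref{sec:congr} contains the main simplification, the proof of the congruence criterion.

Two of its ingredients are borrowed. Our use of critical points comes from the comparison of $|\nabla\Phi|^2$ in \cite{Tk}. We apply it in both directions, which makes a separate determination of $q$ unnecessary. The reflection in Lemma~\ref{lem:refl} is the standard symmetry of a Clifford system \cite{FKM}, and using it to exchange two of three spaces goes back to Chevalley's treatment of triality \cite[Ch.~IV]{Chev}. What we add is the observation that two different presentations of one cubic produce a third, whose reflection carries the first to the second.

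\section{Preliminaries}\label{sec:pre}

For a polynomial $f$ on a Euclidean space, regard $\Hess f$ as a quadratic form and put
\[
L(f)=|\nabla f|^2\Delta f-\Hess f\,(\nabla f).
\]
Where $\nabla f\ne0$, this equals $|\nabla f|^3\operatorname{div}(\nabla f/|\nabla f|)$. So if a cubic form $f$ divides $L(f)$, the regular part of the cone $f^{-1}(0)$ has zero mean curvature. We call $f$ a \emph{radial minimal cubic} if $L(f)$ is a constant multiple of $|x|^2f$. Two forms $f,g$ are \emph{congruent} if $f=c\,g\circ U$ for a real $c\neq0$ and an isometry $U$. Isometries are always linear and bijective.

\begin{definition}
Let $Y,Z$ be nonzero Euclidean spaces. A \emph{Clifford system} on $Y$ with \emph{parameter space} $Z$ is a linear map $z\mapsto A_z$ from $Z$ to the symmetric endomorphisms of $Y$ such that
\begin{equation}\label{norm}
|A_zy|=|z|\,|y|.
\end{equation}
Its \emph{cubic} is $\Phi_A(y+z)=\scal{A_zy}{y}$, defined on the orthogonal sum $Y\oplus Z$.
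\end{definition}

Condition \eqref{norm} says that $A_z^2=|z|^2I$. Polarization gives
\begin{equation}\label{pol}
A_zA_w+A_wA_z=2\scal{z}{w}I,\qquad \scal{A_zy}{A_wy}=\scal{z}{w}|y|^2 .
\end{equation}
In an orthonormal basis of $Z\cong\R^{q+1}$ these are the usual relations $A_iA_j+A_jA_i=2\delta_{ij}I$.

Let $B$ be a second system, on $Y'$ with parameter space $Z'$. One calls $A$ and $B$ \emph{geometrically equivalent} if an isometry $a\colon Y\to Y'$ conjugates $\{A_z:|z|=1\}$ onto $\{B_{z'}:|z'|=1\}$. This means that $A_z=a^{-1}B_{dz}\,a$ for a linear bijection $d\colon Z\to Z'$, which is an isometry, as one sees by squaring. A symmetric endomorphism is determined by its quadratic form. Hence, writing $U=a\oplus d$, we see that geometric equivalence amounts to
\begin{equation}\label{equiv}
\Phi_A=\Phi_B\circ U\quad\text{for some isometry $U$ with } U(Z)=Z'.
\end{equation}

\begin{lemma}\label{lem:refl}
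Let $e\in Z$ be a unit vector and put $\bar z=2\scal{z}{e}e-z$. The isometry $y+z\mapsto A_ey+\bar z$ preserves $\Phi_A$.
\end{lemma}

\begin{proof}
By \eqref{pol}, $A_{\bar z}A_e=2\scal{z}{e}I-A_zA_e=A_eA_z$. Hence $\scal{A_{\bar z}A_ey}{A_ey}=\scal{A_eA_zy}{A_ey}=\scal{A_zy}{y}$.
\end{proof}

\section{Minimality and irreducibility}\label{sec:cubics}

\begin{theorem}[Tkachev]\label{th:min}
Let $A$ be a Clifford system with $\dim Z=q+1\ge2$. Then $\Phi=\Phi_A$ is irreducible and
\[
L(\Phi)=-8|x|^2\Phi .
\]
\end{theorem}

\begin{proof}
Let $x=y+z$, and define $\mu\in Z$ by $\scal{\mu}{w}=\scal{A_wy}{y}$ for all $w\in Z$. At $x$ we have
\begin{equation}\label{der}
\nabla\Phi=2A_zy+\mu,\qquad
\Hess\Phi\,(v+w)=2\scal{A_zv}{v}+4\scal{A_wy}{v},
\end{equation}
where $v\in Y$, $w\in Z$. For a unit vector $e\perp z$, \eqref{pol} gives $A_eA_zA_e^{-1}=-A_z$. Thus $\Delta\Phi=2\tr A_z=0$, and in particular $\dim Y\ge2$. Substituting $v=2A_zy$, $w=\mu$ in \eqref{der} and using \eqref{pol}, we get
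\[
-L(\Phi)=8\scal{A_z^2y}{A_zy}+8\scal{A_\mu y}{A_zy}=8|z|^2\Phi+8|y|^2\scal{\mu}{z}=8|x|^2\Phi .
\]

Suppose that $\Phi=\ell Q$ with $\ell$ linear, and choose $y\in Y\setminus\{0\}$ with $\ell(y)=0$. At the point $y$ the Hessian of $\ell Q$ is $2\,d\ell\cdot dQ$, of rank at most $2$. By \eqref{der} it is also $4\scal{A_wy}{v}$, which has rank $2(q+1)\ge4$ because $w\mapsto A_wy$ is injective. This is a contradiction.
\end{proof}

The cubic is irreducible over $\mathbb{C}$ as well. Otherwise it would have one or three linear factors, and complex conjugation would fix one of them up to a scalar.

The existence statement of \cite{Tk} follows quickly.

\begin{corollary}
If $n\ge4$ and $n\not\equiv1\pmod{16}$, then $\R^n$ carries an irreducible radial minimal cubic.
\end{corollary}

\begin{proof}
For $n=5$ and $n=9$ the cubics of Cartan \cite{Cartan} and Hsiang \cite{Hsiang} have these properties. Otherwise $n-1=q(2k+1)$ with $q\in\{1,2,4,8\}$ and $k\ge1$. Let $\mathbb{F}$ be the normed division algebra of dimension $q$. Apply Theorem~\ref{th:min} to $Y=\mathbb{F}^k\oplus\mathbb{F}^k$, $Z=\R\oplus\mathbb{F}$ and $A_{(t,\alpha)}(u,v)=(tu+\alpha v,\ \bar\alpha u-tv)$.
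\end{proof}

\section{The congruence criterion}\label{sec:congr}

In this section $A$ and $B$ are Clifford systems on $Y$ and $Y'$, with parameter spaces $Z$ and $Z'$ of dimension at least two. We do not assume that $\dim Z=\dim Z'$.

\begin{theorem}[Tkachev]\label{th:congr}
The cubics $\Phi_A$ and $\Phi_B$ are congruent if and only if $A$ and $B$ are geometrically equivalent.
\end{theorem}

\begin{proof}
The ``if'' part is contained in \eqref{equiv}. Conversely, let $\Phi_A=c\,\Phi_B\circ U$. Since $L(c\,f\circ U)=c^3L(f)\circ U$, Theorem~\ref{th:min} gives $c=\pm1$, and replacing $U$ by $cU$ makes $c=1$. Identify the two spaces by $U$. We then have one cubic $\Phi=\Phi_A=\Phi_B$ on $Y\oplus Z=Y'\oplus Z'$. By \eqref{equiv}, it suffices to find an isometry that preserves $\Phi$ and maps $Z$ onto $Z'$.

\emph{Either $Z=Z'$ or $Z\perp Z'$.} By \eqref{der} for $B$, every point of $Z'$ is critical for $\Phi$. By \eqref{der} for $A$, a critical point $y+z$ has $A_zy=0$, so $y=0$ or $z=0$. Thus the subspace $Z'$ lies in $Y\cup Z$, and therefore in $Y$ or in $Z$. Unless $Z\perp Z'$, we conclude that $Z'\subset Z$, and by symmetry that $Z\subset Z'$.

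If $Z=Z'$, take the identity. Let $Z\perp Z'$, and put $W=(Z\oplus Z')^\perp$, so that $Y=Z'\oplus W$ and $Y'=Z\oplus W$.

\emph{$W$ is the parameter space of a third presentation of $\Phi$.} The cubic $\Phi(z+z'+w)$ is linear in $z$ and linear in $z'$, hence also linear in $w$. In particular $W\ne0$. In the expansion of $\Phi=\scal{A_z(z'+w)}{z'+w}$ only the mixed term can therefore survive, and the same holds for $B$:
\begin{equation}\label{tri}
\Phi=2\scal{A_zw}{z'}=2\scal{B_{z'}w}{z},\qquad \scal{A_zw}{w}=\scal{B_{z'}w}{w}=0 .
\end{equation}
Polarizing the last two identities in $w$ gives $A_zW\subset Z'$ and $B_{z'}W\subset Z$. So the formula
\[
C_w(z+z')=A_zw+B_{z'}w
\]
defines an endomorphism $C_w$ of $Z\oplus Z'$ that maps $Z$ into $Z'$ and $Z'$ into $Z$. By \eqref{tri}, it is symmetric and $\scal{C_wv}{v}=\Phi(v+w)$ for $v\in Z\oplus Z'$. By \eqref{norm}, $|C_wv|=|w|\,|v|$. Thus $C$ is a Clifford system and $\Phi_C=\Phi$.

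Now apply Lemma~\ref{lem:refl} to $C$ and a unit vector $e\in W$. The isometry $v+w\mapsto C_ev+\bar w$ preserves $\Phi$ and exchanges $Z$ and $Z'$.
\end{proof}

\begin{remark}\label{rem:gap}
The case $Z\perp Z'$ does occur. The cubic of Example~\ref{ex:hurwitz} comes from $A_z(y_1,y_2)=(\overline{zy_2},\overline{zy_1})$, and it is preserved by the exchange of $z$ and $y_1$. In the arXiv text of \cite{Tk} this is alternative (ii) in the proof of the criterion. It is rejected there on the ground that an operator $B_i$ whose quadratic form vanishes on a subspace must annihilate that subspace. This inference fails, since $B_i$ is invertible. As we have seen, the theorem itself is unaffected.
\end{remark}

The criterion passes from the cubics to their zero sets.

\begin{corollary}
The cones $\Phi_A^{-1}(0)$ and $\Phi_B^{-1}(0)$ differ by an isometry if and only if $A$ and $B$ are geometrically equivalent.
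\end{corollary}

\begin{proof}
By Theorem~\ref{th:congr}, it is enough to show that a cubic form $g$ vanishing on the zero set of $\Phi=\Phi_A$ is a multiple of $\Phi$. Take unit vectors $e\in Z$ and $u_\pm\in Y$ with $A_eu_\pm=\pm u_\pm$, and put $p=u_-+2e$. For $\xi=u_++e$ we have $\Phi(p+t\xi)=(t+2)(t^2-1)$. For all nearby $\xi$ this polynomial in $t$ still has three distinct real roots, so $g(p+t\xi)=c\,\Phi(p+t\xi)$. Setting $t=0$ shows that $c=g(p)/\Phi(p)$ does not depend on $\xi$. Setting $t=1$ gives $g=c\Phi$ on an open set, hence everywhere.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{th:congr} also shows when a second splitting can exist. If $Z\perp Z'$, then $C_e$ exchanges $Z$ and $Z'$, while $A_z$ with $|z|=1$ exchanges $Z'$ and $W$. The three spaces then have the same dimension, so $\dim Y=2\dim Z$. In all other cases the splitting is unique, in agreement with \cite[\S6.5.3]{NTV}.

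The classification of Clifford systems is needed only if one wants to count the congruence classes in a given dimension, as is done in \cite{Tk}. The determinantal cones of higher degree constructed in that paper are independent of the results proved here.

\end{document}
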